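\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,bm}
\newcommand{\DM}{\text{\DJ}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bDel}{\bm{\Delta}_{0}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}
\begin{frontmatter}
\title{Fickian Coefficients from Joint Inference on All Molecular Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In \textit{Fickian Insights Using Probability Theory as Logic}
(arXiv:2407.00090), Price extended Jaynes' Bayesian derivation of Fick's law
to concentrated solutions by following one molecule of each species. His
equations contain an undetermined correlation function, cannot describe strong
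clustering and, as we show, can violate Onsager reciprocity. We remove these
limitations by making the inference on all molecules at once, with maximum
entropy assignments on a cubic lattice. For any number of components, the Fick
matrix is then Darken's plus an explicit function of the thermodynamic factor
$\Gamma$, with no fitted constant. It satisfies reciprocity, positive entropy
production and the dilute limits. For the lattice model it is exact through
third order in the interaction energies, whereas Darken's form fails at first
order. In binary systems the empirical factor $\Gamma^{0.64}$ is replaced by a
derived function that stays within about 1\% of it from $\Gamma=0.23$ to $2.3$
and goes over to the Kawasaki--Ferrell law at a consolute point. Its slope at
ideality is P\'olya's escape probability, $0.659$. For a published
five-component simulation, the mean error in the eigenvalues of the Fick matrix
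falls from 15\% with Darken's form to 5\%.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In an isothermal, isobaric binary liquid of molar concentration $C$, the flux
of component 1 relative to the molar average velocity is
\begin{equation}
J_{1}=-CD\nabla x_{1},\qquad D=\DM\,\Gamma,\qquad
\Gamma=\frac{d\ln a_{1}}{d\ln x_{1}},
\end{equation}
where $x_i$ are mole fractions, $a_i$ are activities, $\DM$ is the
Maxwell--Stefan coefficient and $\nabla$ is the derivative along the direction
of diffusion. Darken \cite{darken} estimated $\DM$ from the self-diffusion
coefficients $D_i$ in the mixture:
\begin{equation}
\DM_{0}=x_{2}D_{1}+x_{1}D_{2}.\label{darken}
\end{equation}
This omits correlations between the motions of different molecules
\cite{mccall}. A successful correction is that of D'Agostino, Moggridge and
coworkers \cite{dagostino,moggridge}:
\begin{equation}
D=\DM_{0}\,\Gamma^{0.64}.\label{mog}
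\end{equation}
The exponent was taken from critical scaling, which does not explain why it
works far from a consolute point. Refinements add dimerization factors
\cite{moggridge2} or local compositions \cite{zhu}. Most recently, Wagner et al.\
\cite{wagner} trained a neural network correction to the Vignes rule on 123
mixtures. All of these are empirical and binary.

For more components, the standard predictions remain extensions of
\Eq{darken} \cite{liu,bothe}, in which non-ideality has no effect on the
kinetic factor once the $D_i$ are given. Kaipainen and Pinomaa \cite{kp} have
just shown by simulation that such a form misplaces the extreme diffusion modes
of a five-component melt by 18--29\%.

Another line of work obtains the missing correlations by integrating a
hydrodynamic coupling against the pair correlation function. This idea is due
to Kawasaki \cite{kawasaki} and Ferrell \cite{ferrell}. It was carried to
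concentrated solutions by Cussler \cite{cussler} and others
\cite{friedman,kamgar}, and into crossover theories \cite{sengers}. Away from
the critical point, these treatments need a molecular length, a cutoff or a
background coefficient as further input.

Price \cite{price} treated the problem as one of inference, following Jaynes
\cite{jaynes}. He obtained a generalization of \Eq{darken} containing a
correlation function $r_{12}$, which his theory does not determine. For two of
his six test systems he found no real $r_{12}$ that covered the concentration
range, even after allowing for uncertainty in the data.

Below, we review the arguments of Jaynes and Price and then apply them to all
molecules jointly. This yields a lattice counterpart of the Kawasaki--Ferrell
integral, which we evaluate in closed form, first for binary and then for
multicomponent systems. The main result is \Eq{main}. To our knowledge it is the
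first expression for the full Fick matrix that accounts for non-ideal
clustering, needs only the $D_i$ and the thermodynamic factor, has no fitted
constant, and provably obeys the Onsager reciprocal relations (ORR). We then
bound the effects of two of its assumptions and compare it with published
results.

Our derivations establish properties of the model stated in Section
\ref{sec:model}. They do not derive that model from molecular mechanics. We
report no new measurements or simulations, and we have not compared the model
with the network of Ref.~\cite{wagner}.

\section{Bayes' Theorem and Maximum Entropy}

Two standard facts are needed \cite{jaynesbook}. First, if only the means of
some functions are known, the distribution of greatest entropy is the
exponential of a linear combination of those functions. Knowledge of a mean
square therefore gives a Gaussian.

Second, let a vector $z$ have a prior proportional to $\exp(\alpha^{T}z)$ and a
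centered Gaussian likelihood with covariance $2\tau K$. Bayes' Theorem gives
\begin{equation}
P(z\mid I)\propto\exp\left[\alpha^{T}z-\frac{z^{T}K^{-1}z}{4\tau}\right],
\qquad \hat z=2\tau K\alpha,\label{bayes}
\end{equation}
where $I$ is the stated information. Completing the square shows that $\hat z$
is both the mean and the mode. The same holds when $z$ is confined to a
subspace, if $K$ is inverted on that subspace and vanishes on its orthogonal
complement.

\section{Inference on Representative Molecules}

\subsection{Jaynes' Argument and Darken's Form}

Let $z$ list the positions of some molecules a time $\tau$ ago, measured from
their present positions. Their expected future displacements vanish, so Jaynes'
centered estimate of their velocities is $v=-\hat z/2\tau$. Following Price, we
take the prior for each past position proportional to the activity of that
molecule's species, with $\ln a_i$ locally linear. The entries of $\alpha$ are
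then the gradients $\nabla\ln a_i$, and
\begin{equation}
v=-K\alpha.\label{vel}
\end{equation}

For $N$ components we eliminate $x_N$ and write matrices of order $N-1$ in bold
type. Define
\begin{equation}
\Gamma_{ij}=x_i\frac{\partial\ln a_i}{\partial x_j},\qquad
(\bS_0)_{ij}=x_i\delta_{ij}-x_ix_j,\qquad m_i=\ln\frac{a_i}{a_N}.
\end{equation}
The Gibbs--Duhem equation gives $x_i\,d\ln a_i=(\bS_0\,dm)_i$. Hence
$\bG=\bS_0\bH$, where $\bH=\partial m/\partial x$ is the Hessian of the
dimensionless molar Gibbs energy. In a stable mixture $\bH$ is symmetric and
positive definite. The Fick matrix $\bD$ and the Onsager matrix $\bL$ are
defined by
\begin{equation}
J=-C\,\bD\nabla x=-C\,\bL\nabla m,\qquad \bD=\bL\bH=\bL\bS_0^{-1}\bG.\label{DL}
\end{equation}
The ORR require $\bL$ to be symmetric.

Treating each molecule separately gives $v_i=-D_i\nabla\ln a_i$. Subtracting
the molar average velocity leads to the multicomponent Darken form,
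\begin{equation}
\bD=\bDel\bG,\qquad (\bDel)_{ij}=D_i\delta_{ij}-x_i(D_j-D_N).\label{mdarken}
\end{equation}
With $\bar D=\sum_{i=1}^N x_iD_i$, its Onsager matrix is
\begin{equation}
(\bDel\bS_0)_{ij}=x_iD_i\delta_{ij}-x_ix_j(D_i+D_j-\bar D)
=\sum_{l=1}^{N}x_lD_l(\delta_{il}-x_i)(\delta_{jl}-x_j).\label{L0}
\end{equation}
The last sum equals $(\bS_0)_{ij}$ when every $D_l$ is replaced by 1.

\subsection{Price's Model}

Price included one molecule of each species in $z$. In terms of volume fractions
$\phi_i$, his binary result can be written
\begin{equation}
\DM=\frac{D_1D_2(1-r_{12}^2)(x_1\phi_1+x_2\phi_2)}
{\phi_1^2D_1+2\phi_1\phi_2r_{12}\sqrt{D_1D_2}+\phi_2^2D_2}
\le(x_1\phi_1+x_2\phi_2)\min\left(\frac{D_1}{\phi_2^2},\frac{D_2}{\phi_1^2}\right).
\label{price}
\end{equation}
The inequality is his limit on non-ideal behavior. It forces $D$ to vanish at
least linearly with $\Gamma$, whatever $r_{12}$ may be. The covariance has no
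entry for two molecules of the same species, so it cannot express their
clustering.

A second difficulty appears with three components. In his ideal ternary flux
expression, take equal molar volumes, $x=(1/2,1/4,1/4)$ and
$(D_1,D_2,D_3)=(1,1,2)$. The log-activity gradients $(1,-2,0)$ and $(0,1,-1)$
both satisfy the Gibbs--Duhem equation. They correspond to $\nabla m=(1,-2)$ and
$(1,2)$, and they give $-(J_1,J_2)/C=(1/2,-1/2)$ and $(1/7,2/7)$. Thus
$L_{12}=-5/56$ while $L_{21}=-6/56$, contrary to the ORR.

\section{Joint Inference on All Molecular Motions}

\subsection{The Likelihood and the Flux}\label{sec:model}

As in lattice theories of solutions, we assign one molecule to each site $p$ of
a simple cubic lattice. The lattice records which molecules are neighbors, while
their displacements $z_p$ remain continuous. Let $s_p$ be the species at $p$,
and let $n_i(p)$ be 1 if $s_p=i$ and 0 otherwise. We assume that this
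arrangement has its equilibrium distribution at the local composition and can be
held fixed during the time $\tau$. We work in a cube of $M=\nu^3$ sites with
opposite faces joined and let $\nu\to\infty$. The molar average frame is the
subspace $\sum_pz_p=0$, and $\Pi$ denotes the orthogonal projection onto it.

Let $A$ be the operator that averages over the six neighbors of a site. Its
Fourier symbol is $c(k)=(\cos k_1+\cos k_2+\cos k_3)/3$. Writing
$\langle\cdot\rangle$ for the average over $k\in[-\pi,\pi]^3$, define
\begin{equation}
G(p)=\left\langle\frac{\cos k\cdot p}{1-c}\right\rangle,\qquad
W=G(0)=1.516386\ldots
\end{equation}
Here $W$ is Watson's integral \cite{watson}. The ratio $G(p)/W$ is the
probability that a simple random walk from $p$ ever visits the origin, and
$G(p)\sim3/(2\pi|p|)$ at large distances \cite{lawler}. Since $G-AG$ equals 1 at
the origin, $G=W-1$ at each neighbor of the origin. A walk must visit a neighbor
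before it reaches the origin, so
\begin{equation}
0<G(p)\le W-1\qquad(p\ne0).\label{Gbound}
\end{equation}

First ignore the species labels. Friction in a dense liquid resists the
\emph{relative} motion of neighbors, so we take as our information the mean of
\begin{equation}
\frac16\sum_{\text{bonds }pq}(z_p-z_q)^2=z^T(1-A)z.
\end{equation}
Maximum entropy gives a Gaussian, known as the lattice free field. Its
covariance is proportional to $G_\nu$, the inverse of $1-A$ on our subspace,
whose entries tend to $G(p-q)$. If the self-diffusion coefficient is $d$, the
variance must be $2\tau d$, so $K=(d/W)G_\nu$. No correlation is left to be
fitted. In particular, neighbors have correlation coefficient $1-1/W=0.3405$.

For unequal $D_i$, we assume that the coupling between different molecules is
independent of their species, as hydrodynamic coupling is at long range. Only
the variances are reset:
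\begin{equation}
K=\Pi\left[\frac dW\,G_\nu+\diag(D_{s_p}-d)\right]\Pi,\qquad
d=\min\left(\bar D,\;1.49\,D_{\min}\right),\label{K}
\end{equation}
where $D_{\min}=\min_iD_i$. Then $K_{pp}\to D_{s_p}$. The choice $d=\bar D$
makes the added term vanish on average, so that the unlabeled covariance is
unchanged. The cap, which is inactive for comparable mobilities, keeps $K$ a
valid covariance. Indeed, the eigenvalues of $G_\nu$ on the subspace are at
least $1/2$, so those of $K$ are at least $D_{\min}-(1-1/(2W))d>0$. Section
\ref{sec:friction} treats couplings that depend on species.

We now apply \Eq{vel} with $\alpha_p=\nabla\ln a_{s_p}$. Because $K$ annihilates
constant vectors, $\alpha$ may be replaced by $\sum_{j<N}n_j\nabla m_j$. The
flux is $J_i=C\,\mathbb E[n_i^Tv]/M$, where $\mathbb E$ averages over
arrangements. Therefore
\begin{equation}
L_{ij}=\lim_{\nu\to\infty}\frac1M\,\mathbb E\left[n_i^TKn_j\right].\label{Ldef}
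\end{equation}

To evaluate the limit, let the cube be cut from a translation invariant
arrangement whose covariances $h_{ij}(p)=\mathbb E[n_i(0)n_j(p)]-x_ix_j$ are
absolutely summable. Its structure factor $\bS(k)=\sum_p\bh(p)e^{ik\cdot p}$
obeys two sum rules:
\begin{equation}
\langle\bS\rangle=\bh(0)=\bS_0,\qquad \bS(0)=\bH^{-1}=\bG^{-1}\bS_0.\label{rules}
\end{equation}
The first expresses single occupancy. The second is the fluctuation formula for
the thermodynamic factor \cite{kb}.

For the first term of \Eq{K}, Fourier transformation gives
\[
\frac1M\mathbb E[n_i^TG_\nu n_j]=\frac1M\sum_{k\ne0}\frac{S^{(\nu)}_{ij}(k)}{1-c(k)},
\qquad
\bS^{(\nu)}(k)=\sum_p\bh(p)e^{ik\cdot p}\prod_{r=1}^3\left(1-\frac{|p_r|}{\nu}\right)_+,
\]
where $k$ runs over the wavevectors of the cube. Summability implies
$\bS^{(\nu)}\to\bS$ uniformly. Since $1-c\ge\text{const}\,|k|^2$, the terms with
$|k|<\delta$ contribute $O(\delta)$ uniformly in $\nu$. The sums thus converge to
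$\langle\bS/(1-c)\rangle=\sum_pG(p)\bh(p)$.

For the second term, $\Pi n_i$ is $n_i$ minus the mole fraction of $i$ in the
cube, which tends to $x_i$ in mean square. By \Eq{L0}, this term tends to
$\bDel\bS_0-d\,\bS_0$. Adding the two,
\begin{equation}
\bL=\bDel\bS_0+d\left[\frac1W\left\langle\frac{\bS}{1-c}\right\rangle-\bS_0\right]
=\bDel\bS_0+\frac dW\sum_{p\ne0}G(p)\,\bh(p).\label{L}
\end{equation}
Random mixing gives Darken's form for all values of the $D_i$. The correction
includes like and unlike pairs at every separation.

\subsection{Binary Systems}

For two components, $S_0=x_1x_2$ and $\DM=L/(x_1x_2)$. It remains to assign
$S(k)$. The bulk and local compositions fix $\langle S\rangle$ and
$\langle cS\rangle$. Following Burg \cite{burg}, we maximize the Gaussian
entropy $\langle\ln S\rangle$ under these two constraints, which gives
$1/S=B_0-B_1c$. This is also the lattice Ornstein--Zernike closure
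\cite{lebowitz,dickman}. It is an approximation for discrete occupancies, and
Section \ref{sec:accuracy} determines its order of accuracy. The two sum rules
fix both constants, so the local compositions need not be known.

Put $\xi=B_1/B_0\in(-1,1)$ and introduce the generating function for returns of
the random walk \cite{joyce}:
\begin{equation}
Q(\xi)=\left\langle\frac1{1-\xi c}\right\rangle
=\sum_{r=0}^\infty\left(\frac\xi6\right)^{2r}\binom{2r}{r}
\sum_{j=0}^r\binom rj^2\binom{2j}{j}
=1+\frac{\xi^2}6+\frac{5\xi^4}{72}+\cdots.\label{Q}
\end{equation}
It is even, with $Q(\pm1)=W$. The sum rules give
\begin{equation}
S(k)=\frac{x_1x_2}{Q(\xi)(1-\xi c)},\qquad\Gamma=(1-\xi)Q(\xi).\label{Sk}
\end{equation}
Since $d\Gamma/d\xi=-\langle(1-c)/(1-\xi c)^2\rangle<0$, each $\Gamma$ between 0
and $2W=3.03$ corresponds to exactly one $\xi$. The average in \Eq{L} follows
from the identity
\[
\frac{1-\xi}{(1-c)(1-\xi c)}=\frac1{1-c}-\frac{\xi}{1-\xi c},
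\]
which gives
\begin{equation}
\frac1W\left\langle\frac{1}{Q(\xi)(1-\xi c)(1-c)}\right\rangle
=\frac{W-\xi Q(\xi)}{W(1-\xi)Q(\xi)}=\frac{\Phi(\Gamma)}\Gamma.\label{key}
\end{equation}
Here $\Phi$ is the same function for every mixture, defined parametrically by
\begin{equation}
\Gamma=(1-\xi)Q(\xi),\qquad\Phi=1-\frac{\xi Q(\xi)}W.\label{Phi}
\end{equation}
Substituting in \Eq{L} and multiplying by $\Gamma/(x_1x_2)$, we obtain
\begin{equation}
\boxed{\,D=(x_2D_1+x_1D_2)\,\Gamma+d\,[\Phi(\Gamma)-\Gamma].\,}\label{binary}
\end{equation}

The function $\Phi$ takes the values 0, 1 and 2 at $\Gamma=0$, 1 and $2W$. It is
increasing and concave. To see this, let $\bar c$ be the mean of $c$ under the
weight $(1-\xi c)^{-2}$. Since $d(\xi Q)/d\xi=\langle(1-\xi c)^{-2}\rangle$, we
have $\Phi'(\Gamma)=1/[W(1-\bar c)]>0$. The derivative $d\bar c/d\xi$ is the
weighted covariance of $c$ with the increasing function $2c/(1-\xi c)$, so it is
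positive. Thus $\Phi'$ rises with $\xi$ and falls with $\Gamma$. Concavity makes
$\Phi/\Gamma$ decreasing, and therefore
\begin{equation}
\Phi(\Gamma)/\Gamma>1/W\qquad(0<\Gamma<2W).\label{ratio}
\end{equation}

For every composition and every $0<\Gamma\le1$, \Eq{Sk} is the exact structure
factor of an actual discrete arrangement. Let each site, at unit rate, copy a
random neighbor with probability $\xi$ and otherwise be redrawn from the bulk
composition. This is the noisy voter model \cite{voter}. Stationarity of its
pair function reads $h=\xi Ah$ away from the origin, so $(1-\xi c)S$ is
constant.

\subsubsection{Limits on Non-ideal Behavior}

\Eq{L} also gives limits that need no closure. Suppose only that like molecules
cluster, in the sense that $h(p)\ge0$ for all $p$. The sum rules give
$\sum_{p\ne0}h(p)=x_1x_2(1/\Gamma-1)$, and \Eq{Gbound} then yields
\begin{equation}
\DM_0\Gamma\;\le\;D\;\le\;\DM_0\Gamma+\left(1-\frac1W\right)d\,(1-\Gamma).\label{limits}
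\end{equation}
The constant $1-1/W$ cannot be lowered, because $\Phi'(1)=1/W$ and \Eq{binary}
attains it as $\Gamma\to1$. Unlike \Eq{price}, these limits allow $\DM$ to grow
without bound as $\Gamma\to0$. For a clustering mixture, data above the upper
limit would indicate a stronger coupling than \Eq{K} supplies, such as that in
long-lived complexes.

\subsubsection{Comparison with Some Existing Theories}

\paragraph{Nearly ideal mixtures}
Put $b=\xi Q$ and $u=1-\Gamma$. \Eq{Q} gives $Q=1+b^2/6+O(b^4)$, so
$u=b-b^2/6+O(b^4)$. Inverting,
\begin{equation}
\Phi=1-\frac1W\left(u+\frac{u^2}6+\frac{u^3}{18}\right)+O(u^4).\label{series}
\end{equation}
The apparent exponent $d\ln\Phi/d\ln\Gamma$ at ideality is thus $1/W=0.6595$.
This is P\'olya's probability that a walk on the cubic lattice never returns to
its start. An exponent near that of \Eq{mog} arises without any appeal to
critical behavior.

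\paragraph{Moderately and strongly non-ideal mixtures}
Table \ref{tab:phi} shows that the agreement persists far from ideality. The
functions $\Phi$ and $\Gamma^{0.64}$ differ by less than 1\% in every row from
$\Gamma=0.23$ to $2.34$, and by less than 2.5\% in the two end rows. Such close
agreement depends on the choice of lattice. The body- and face-centered cubic
lattices have $W=1.393$ and $1.345$ \cite{watson}, which would give initial
slopes of 0.72 and 0.74.

\begin{table}[ht]
\caption{The derived function, from Eqs.~(\ref{Q}) and (\ref{Phi}), and the
empirical power law.}\label{tab:phi}
\centering
\begin{tabular}{rcccc}
$\xi$ & $Q(\xi)$ & $\Gamma$ & $\Phi(\Gamma)$ & $\Gamma^{0.64}$\\ \hline\hline
$0.9$ & 1.2331 & 0.123 & 0.268 & 0.262\\
$0.8$ & 1.1543 & 0.231 & 0.391 & 0.391\\
$0.6$ & 1.0715 & 0.429 & 0.576 & 0.581\\
$0.4$ & 1.0286 & 0.617 & 0.729 & 0.734\\
$0.2$ & 1.0068 & 0.805 & 0.867 & 0.871\\
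$0$ & 1.0000 & 1.000 & 1.000 & 1.000\\
$-0.4$ & 1.0286 & 1.440 & 1.271 & 1.263\\
$-0.8$ & 1.1543 & 2.078 & 1.609 & 1.597\\
$-0.9$ & 1.2331 & 2.343 & 1.732 & 1.724\\
$-1$ & 1.5164 & 3.033 & 2.000 & 2.034
\end{tabular}
\end{table}

\paragraph{The Stokes--Einstein relation}
The likelihood can be checked without any mixture data. Let $\ell^3$ be the
volume per molecule. At a large separation $r$, the coupling in \Eq{K} is
$3d\ell/(2\pi Wr)$. In a liquid of viscosity $\eta$, the orientation average of
the Oseen coupling is $k_BT/(6\pi\eta r)$. The two agree if
\begin{equation}
\frac{d\,\eta\,\ell}{k_BT}=\frac W9=0.168.\label{SE}
\end{equation}
This group is known to be nearly constant in dense liquids. Zwanzig's theory
places it between 0.132 and 0.181 \cite{zwanzig}, and $0.15\pm0.02$ is reported
for a model of water \cite{khrapak}.

\paragraph{The consolute point}
As $\xi\to1$, $Q=W-(3/2\pi)\sqrt{6(1-\xi)}+O(1-\xi)$ \cite{joyce}. Expanding
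\Eq{Sk} at small $k$ gives the correlation length
$\ell_c\sim\ell/\sqrt{6(1-\xi)}$. Hence
\begin{equation}
D\sim\frac{3\sqrt6}{2\pi W^{3/2}}\,d\,\Gamma^{1/2}
\sim\frac{3d\ell}{2\pi W\ell_c}=\frac{k_BT}{6\pi\eta\ell_c},
\end{equation}
where the last step uses \Eq{SE}. These are Cussler's square root law
\cite{cussler} and the Kawasaki--Ferrell law \cite{kawasaki,ferrell}. The weak
critical anomalies in the viscosity and in the shape of $S(k)$ are not included.

\subsubsection{Relation to Published Binary Data}

When $d=\bar D$, \Eq{binary} rearranges to
\begin{equation}
D=\DM_0\Phi(\Gamma)+(x_1-x_2)(D_1-D_2)[\Phi(\Gamma)-\Gamma].
\end{equation}
The last term vanishes for equal mobilities or equal mole fractions, and
$\Phi-\Gamma$ is at most about 0.16 for $\Gamma\le1$. Wherever that term is
small, and $\Gamma$ lies in the range of Table \ref{tab:phi}, the published
support for \Eq{mog} is also support for \Eq{binary}. Price reports that
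\Eq{mog} represents cyclohexane--benzene, n-hexane--benzene, acetone--benzene
and acetone--water. These are the four systems whose best-fit data exceed his
own limit over part of the concentration range.

For example, his Wilson parameters for acetone--water, read in cal/mol, give
$\Gamma=0.215$ at $x_1=1/2$. There \Eq{price} permits at most $0.17$ times the
self-diffusion coefficient of water. \Eq{mog} and \Eq{binary} with $d=\bar D$
both give $0.37\bar D$. For binary systems we thus claim a derivation of the
empirical rule, rather than a better fit than it provides.

\subsection{Multicomponent Systems}

For $N$ components, maximizing $\langle\ln\det\bS\rangle$ under the same two
constraints gives
\begin{equation}
\bS(k)^{-1}=\bB_0-c(k)\bB_1,\label{closure}
\end{equation}
where $\bB_0$ and $\bB_1$ are symmetric and the right side is positive definite
for $-1\le c\le1$. In particular $\bB_0$ is positive definite, so one congruence
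diagonalizes both matrices. After scaling its columns, we have an invertible
$\bU$ and numbers $|\xi_l|<1$ such that
\begin{equation}
\bS(k)=\bU\diag\left(\frac1{Q(\xi_l)(1-\xi_lc)}\right)\bU^T.\label{Smat}
\end{equation}
The sum rules, \Eq{rules}, become
\begin{equation}
\bS_0=\bU\bU^T,\qquad\bG=\bU\diag(\Gamma_l)\bU^{-1},\qquad
\Gamma_l=(1-\xi_l)Q(\xi_l).\label{diag}
\end{equation}

Suppose from now on that the eigenvalues $\Gamma_l$ of $\bG$ lie in $(0,2W)$.
Then \Eq{diag} is solved by $\bU=\bS_0^{1/2}\mathbf O$, where the orthogonal
matrix $\mathbf O$ diagonalizes $\bS_0^{1/2}\bH\bS_0^{1/2}$. As usual, write
$f(\bG)=\bU\diag(f(\Gamma_l))\bU^{-1}$. \Eq{Smat} is a function of $\bG$
multiplied by $\bS_0$, so $\bS(k)$ is unique. Applying \Eq{key} to each diagonal
entry gives
\begin{equation}
\frac1W\left\langle\frac{\bS}{1-c}\right\rangle
=\bU\diag\left(\frac{\Phi(\Gamma_l)}{\Gamma_l}\right)\bU^T
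=\Phi(\bG)\bG^{-1}\bS_0.\label{keymat}
\end{equation}
With Eqs.~(\ref{L}) and (\ref{DL}), this is our main result:
\begin{equation}
\boxed{\,\bD=\bDel\bG+d\,[\Phi(\bG)-\bG].\,}\label{main}
\end{equation}
It uses the same inputs as Darken's form, to which it reduces when $\bG=\bI$. If
all $D_i$ are equal, it is simply $\bD=\bar D\,\Phi(\bG)$.

\subsubsection{Required Constraints}

\paragraph{Reciprocity and entropy production}
The Onsager matrix of \Eq{main} is
\[
\bL=\bDel\bS_0+d\,\bU\diag\left(\Phi(\Gamma_l)/\Gamma_l-1\right)\bU^T.
\]
Both terms are symmetric, so the ORR hold. As quadratic forms, Eqs.~(\ref{L0})
and (\ref{ratio}) give
\[
\bL\ge\left[D_{\min}-(1-1/W)d\right]\bS_0\ge0.49\,D_{\min}\bS_0.
\]
Entropy production is therefore positive, and $\bD=\bL\bH$ has real, positive
eigenvalues.

The obvious matrix version of \Eq{mog}, $\bD=\bDel\bG^{0.64}$, does not pass
this test. Its Onsager matrix is $\bDel\bG^{-0.36}\bS_0$, whose transpose is
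$\bG^{-0.36}\bDel\bS_0$. It obeys the ORR only if $\bDel$ and $\bG$ commute.

\paragraph{Dilute limits}
Let $x_i\to0$ for some $i<N$, with smooth activity coefficients and with the
limiting eigenvalues of $\bG$ inside $(0,2W)$. Row $i$ of $\bG$ tends to the unit
row $e_i^T$, which becomes a left eigenvector with eigenvalue 1. Since $\Phi$ is
analytic and $\Phi(1)=1$, row $i$ of $\Phi(\bG)-\bG$ tends to zero. Row $i$ of
$\bDel$ tends to $D_ie_i^T$. Thus $D_{ij}\to D_i\delta_{ij}$.

\paragraph{Tracers}
Split a species $i<N$ into two physically identical labeled species $i'$ and
$i''$. Mark the enlarged matrices with a tilde, and let $\mathbf R$ add the two
mole fractions. The definitions give $\mathbf R\tilde{\bG}=\bG\mathbf R$ and
$\mathbf R\tilde{\bm\Delta}_0=\bDel\mathbf R$, and $d$ is unchanged. Hence
$\mathbf R\tilde{\bD}=\bD\mathbf R$, so labeling does not alter the total
fluxes. The vector $y=e_{i'}-e_{i''}$ satisfies $\tilde{\bG}y=y$ and
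$\tilde{\bm\Delta}_0y=D_iy$, so $\tilde{\bD}y=D_iy$. A tracer experiment
described by \Eq{main} returns the $D_i$ that was supplied to it.

\subsubsection{Accuracy of the Closure}\label{sec:accuracy}

For discrete occupancies, the exact maximum entropy distribution given bulk and
local compositions is the nearest-neighbor lattice mixture,
\begin{equation}
P(s\mid I)\propto\exp\Big[\sum_p\sum_{i<N}m_in_i(p)
+\varepsilon\sum_{\text{bonds }pq}w_{s_ps_q}\Big].\label{gibbs}
\end{equation}
Here $w$ is any fixed symmetric matrix and $\varepsilon$ scales the
interactions. The fields $m_i$, which equal our earlier $m_i$ up to constants,
are adjusted to hold the $x_i>0$ fixed. We now compare \Eq{main} with the result
of inserting the exact $\bS(k)$ of this mixture in \Eq{L}, using its exact $\bG$
in both. The method of expanding at fixed composition is a standard one
\cite{georges}.

We use the following consequence of the high-temperature cluster expansion
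\cite{kotecky,friedli}. For complex $(\varepsilon,m)$ near a real point with
$\varepsilon=0$, the one- and two-site probabilities of a periodic cube are
analytic and converge uniformly to those of the infinite lattice. Moreover,
$\bh(p)$ decays exponentially. The neighborhood and the decay bound are
independent of the size of the cube.

At $\varepsilon=0$, both $\partial x/\partial m$ and $\bS(k)$ equal the
invertible matrix $\bS_0$. On a smaller neighborhood we may therefore solve for
$m$ at fixed $x$, and $\bS(k)^{-1}$ is analytic in $\varepsilon$ and bounded,
uniformly in $k$ and $\nu$. Its Taylor coefficients are limits of those of the
cubes, and Cauchy's estimate bounds the remainder uniformly in $k$.

In a cube with $\nu\ge4$, give each bond its own coupling $\varepsilon_{pq}$ and
each site its own mean composition $x(p)$. Let $F$ be the minimum of
\[
\mathbb E\Big[\ln P-\sum_{\text{bonds }pq}\varepsilon_{pq}w_{s_ps_q}\Big]
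\]
over distributions $P$ with these site means. This is the Legendre transform of
the logarithm of the partition function. Its Hessian in the $x(p)$ is therefore
the inverse of the covariance matrix of the occupancies.

A monomial of degree at most three in the $\varepsilon_{pq}$ involves at most
three bonds. Its coefficient in $F$ is unchanged if all other couplings are set
to zero, and three bonds cannot form a loop. On a graph without loops, any
consistent site and bond marginals are realized, with greatest entropy, by
$\prod_pP_p\prod_{pq}[P_{pq}/(P_pP_q)]$. The entropy of this distribution is the
sum of the site entropies minus the mutual informations of the bonds. The
minimization thus separates bond by bond, and $F$ is a sum of terms that each
involve one site or two adjacent sites.

It follows that, through third order, the Hessian couples only equal or adjacent
sites. For uniform couplings and composition, lattice symmetry makes all
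adjacent blocks equal and symmetric. Hence
\begin{equation}
\bS(k)^{-1}=\bB_0'-c(k)\bB_1'+O(\varepsilon^4)
\end{equation}
uniformly in $k$, for some symmetric $\bB_0'$ and $\bB_1'$.

Finally, consider the map
\[
(\bB_0,\bB_1)\mapsto\left(\langle(\bB_0-c\bB_1)^{-1}\rangle,\;(\bB_0-\bB_1)^{-1}\right).
\]
Because $\langle c\rangle=0$, its derivative at $(\bS_0^{-1},0)$ is
\[
(\delta\bB_0,\delta\bB_1)\mapsto
-\left(\bS_0\,\delta\bB_0\,\bS_0,\;\bS_0(\delta\bB_0-\delta\bB_1)\bS_0\right),
\]
which is invertible. The pair in \Eq{closure} satisfies the sum rules exactly,
and $(\bB_0',\bB_1')$ satisfies them to $O(\varepsilon^4)$. Both pairs tend to
$(\bS_0^{-1},0)$ as $\varepsilon\to0$. By the inverse function theorem they
differ by $O(\varepsilon^4)$, and so do the two structure factors, uniformly in
$k$. Since $1/(1-c)$ is integrable, \Eq{L} gives
\begin{equation}
\bD_{\text{exact}}=\bDel\bG+d\,[\Phi(\bG)-\bG]+O(\varepsilon^4).\label{order}
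\end{equation}
By \Eq{series}, Darken's form is in error by
$d(1-1/W)(\bI-\bG)+O(\varepsilon^2)$, which is of first order. In particular, the
slope $1/W$ is an exact property of the lattice model, for every composition and
any number of components.

\subsubsection{Species-Dependent Friction}\label{sec:friction}

The dependence on $\Phi$ does not hinge on the species-independent coupling in
\Eq{K}. If the mean square relative displacement is specified separately for
each kind of neighboring pair, maximum entropy gives
\begin{equation}
z^TK^{-1}z=\frac16\sum_{\text{bonds }pq}\zeta_{s_ps_q}(z_p-z_q)^2.
\end{equation}
The multipliers $\zeta_{ij}$ act as pair friction coefficients. Suppose that
they lie between $\zeta_->0$ and $\zeta_+$, and put $\kappa=\zeta_+/\zeta_-$. Let
the arrangement have the structure factor of \Eq{Smat}, and take
$\nu\to\infty$ along any sequence for which $\bL$ and the $D_i$ converge.

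For every arrangement, $\zeta_-(1-A)\le K^{-1}\le\zeta_+(1-A)$ on our subspace,
so $G_\nu/\zeta_+\le K\le G_\nu/\zeta_-$. The diagonal entries show that every
$D_i$, and hence $\bar D$, lies between $W/\zeta_+$ and $W/\zeta_-$.
Eqs.~(\ref{Ldef}) and (\ref{keymat}) show that $\bL$ lies between the same two
multiples of $\Phi(\bG)\bH^{-1}$. The eigenvalues $\lambda_l$ of $\bD$ are those
of $\bH^{1/2}\bL\bH^{1/2}$, and by the minimax principle they increase with
$\bL$. With both sets of eigenvalues in increasing order, we obtain
\begin{equation}
\frac1\kappa\le\frac{\lambda_l}{\bar D\,\Phi(\Gamma_l)}\le\kappa.
\end{equation}
The bound is uniform up to the limit of stability. For any fixed $\kappa$ in
this class of models, the slowest mode is thus of order $\Gamma_1^{1/2}$. In a
binary system at fixed composition, both Darken's form and \Eq{price} fall short
of it by an unbounded factor as $\Gamma\to0$.

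\subsubsection{Comparison with Published Five-Component Data}

Kaipainen and Pinomaa \cite{kp} obtained the Fick matrix of liquid CoCrFeMnNi at
1607~K by molecular dynamics. Their Table 1 lists the four $\Gamma_l$ and the
ratio of each $\lambda_l$ to its value from \Eq{mdarken}. The five
self-diffusion coefficients differ by only 20\%. If we neglect that difference,
\Eq{main} predicts the ratios $\Phi(\Gamma_l)/\Gamma_l$. Darken's form predicts
1, as does Price's uncorrelated model for equal mobilities and molar volumes.

\begin{table}[ht]
\caption{Ratios of Fick eigenvalues to their Darken values in liquid CoCrFeMnNi.
The first two columns are from Ref.~\cite{kp}. Errors are relative to the
published values.}\label{tab:kp}
\centering
\begin{tabular}{ccrcrr}
$\Gamma_l$ & Published & $\xi_l$ & $\Phi(\Gamma_l)/\Gamma_l$ & Error, Darken & Error, \Eq{main}\\ \hline\hline
0.42 & 1.29 & $0.609$ & 1.35 & $-22\%$ & $+5\%$\\
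0.95 & 1.04 & $0.050$ & 1.02 & $-4\%$ & $-2\%$\\
1.45 & 0.90 & $-0.408$ & 0.88 & $+11\%$ & $-2\%$\\
2.45 & 0.82 & $-0.930$ & 0.73 & $+22\%$ & $-11\%$
\end{tabular}
\end{table}

Table \ref{tab:kp} shows that every mode is improved. The mean absolute error
falls from 15\% to 5\%, with nothing fitted. Those authors observed that
correlated motion narrows the spectrum of $\bD$, which here follows from the
decrease of $\Phi/\Gamma$. The model overcorrects the fastest mode, which lies
nearest the end of its range at $2W$. They also studied a nine-component melt in
which Darken's form holds to 6\%. Its mobilities are too unequal for the above
shortcut, and we have not tested that case.

\section{Conclusion}

Extending the inference of Jaynes and Price to all molecules replaces their
description by one in which the correlations are fixed by the self-diffusion
coefficients and the thermodynamic factor. The result, \Eq{main}, applies to any
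number of components when the eigenvalues of $\bG$ lie between 0 and 3.03. It
obeys the ORR, gives positive entropy production, and has the correct dilute and
tracer limits. For the lattice model it reduces the error of Darken's form from
first to fourth order in the interactions. In binary systems one function joins
Darken's ideal limit, the empirical 0.64 power law and the Kawasaki--Ferrell
law.

The model assumes a cubic geometry and an arrangement that is fixed during the
averaging time. It is therefore best suited to molecules of comparable size and
mobility that do not form long-lived complexes. We do not expect it to describe
polymer solutions or dimerizing alcohols without further information. The
multicomponent evidence is so far one simulated melt, and measured ternary Fick
matrices would provide the next test.

\end{document}
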